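\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\I}{\mathbb I}

\begin{document}

\title[Continuous homogeneity and Hilbert manifolds]
{Continuously homogeneous ANR spaces and Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrowolski and Toru\'nczyk proved that every Polish $ANR$ group is a Hilbert manifold. It has been asked whether the group structure can be replaced by continuous homogeneity. We prove that it can for every non-locally compact Polish space which is homotopy dense in a locally compact $ANR$. Locally, such an embedding is also necessary. No invariant metric is assumed. In particular:
\begin{itemize}
\item the complement of a $\sigma Z$-set in the Hilbert cube is homeomorphic to $\ell_2$ if and only if it is continuously homogeneous;
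\item the fake Hilbert space of Anderson, Curtis and van Mill is not continuously homogeneous, and so is not a topological loop.
\end{itemize}
The question is not decided here for arbitrary Polish $ANR$'s.
\end{abstract}
\maketitle

\section{Introduction}
A Polish $ANR$ admitting a topological group structure is a Hilbert manifold, that is, a manifold modeled on some $\mathbb R^n$ or on $\ell_2$. This is the theorem of Dobrowolski and Toru\'nczyk \cite{dt}. Homogeneity alone does not suffice, even in the absence of local compactness. Anderson, Curtis and van Mill \cite{acm} found a $\sigma Z$-set in the Hilbert cube $Q$ whose complement $X$ is a homogeneous Polish $AR$ with $X\times X\approx\ell_2$ but $X\not\approx\ell_2$.

There is a natural condition between these two. A space $X$ is {\em continuously homogeneous} if there are homeomorphisms $h_{x,y}$ of $X$ with $h_{x,y}(x)=y$ such that $(x,y,z)\mapsto(x,y,h_{x,y}(z))$ is a homeomorphism of $X^3$. Such spaces are also called rectifiable \cite{g}, and they include all topological loops. Problem 7.7 in the survey of Halverson and Repov\v s \cite{hr} asks whether every continuously homogeneous Polish $ANR$ is a Hilbert manifold. It is known that $Q$-manifolds give no counterexamples, see \cite[Section 7]{hr}. The closest positive result is due to Banakh and Repov\v s \cite[Theorem 1.3]{br}; it covers the case when all $h_{x,y}$ are isometries. Both \cite{dt} and \cite{br} depend on an invariant metric.

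We answer the question, without an invariant metric, for the non-locally compact spaces that are complements of $\sigma Z$-sets in locally compact $ANR$'s. This class contains the example of \cite{acm}. Our result is not a complete solution of the problem: we do not treat locally compact spaces in general, and we do not decide whether the embedding condition in Theorem 1.1 below can be dropped.

All spaces are separable and metrizable, all maps are continuous, and $\I=[0,1]$. A subset $X$ of $M$ is {\em homotopy dense} if there is a homotopy $H\colon M\times\I\to M$ starting from the identity with $H(M\times(0,1])\subset X$. A closed set $A\subset M$ is a {\em $Z$-set} if every map $Q\to M$ can be uniformly approximated by maps missing $A$. A countable union of $Z$-sets is a {\em $\sigma Z$-set}. We use the following standard facts, see \cite{t1} and \cite{brz}. Homotopy dense subsets of $ANR$'s are $ANR$'s. The complement of a $\sigma Z$-set in a Polish $ANR$ is homotopy dense. Every point of a $Q$-manifold is a $Z$-set.

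Only a local form of continuous homogeneity is needed. We call $X$ {\em continuously homogeneous at $e\in X$} if there are an open neighborhood $U$ of $e$ and homeomorphisms $h_x\colon X\to X$, $x\in U$, such that $h_x(e)=x$ and both maps
$$(x,u)\mapsto h_x(u),\qquad (x,u)\mapsto h_x^{-1}(u)$$
are continuous on $U\times X$. Replacing $h_x$ by $h_x\circ h_e^{-1}$, we always assume that $h_e$ is the identity. If this condition holds at every point, then $X$ is {\em locally continuously homogeneous}.

\begin{thm}
Let $X$ be a Polish $ANR$ which is not locally compact. Suppose $X$ is continuously homogeneous or, more generally, homogeneous and locally continuously homogeneous. Then the following conditions are equivalent:
\begin{itemize}
\item[(1)] $X$ is an $\ell_2$-manifold;
\item[(2)] some non-empty open subset of $X$ is homeomorphic to a homotopy dense subset of a locally compact $ANR$.
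\end{itemize}
\end{thm}

\begin{cor}
Let $X$ be the complement of a $\sigma Z$-set in a locally compact $ANR$. Then $X$ is either locally compact or an $\ell_2$-manifold in each of the following cases:
\begin{itemize}
\item[(1)] $X$ admits the structure of a topological loop;
\item[(2)] $X$ is a coset space $G/H$ of a topological group and the quotient map $G\to G/H$ has a local cross-section.
\end{itemize}
\end{cor}

Inside $Q$-manifolds we obtain a characterization with no further assumptions. Following Curtis \cite{c}, a $\sigma Z$-set in $Q$ is called a {\em boundary set} if its complement is homeomorphic to $\ell_2$.

\begin{thm}
The complement of a $\sigma Z$-set in a $Q$-manifold is an $\ell_2$-manifold if and only if it is locally continuously homogeneous. In particular, a $\sigma Z$-set $B\subset Q$ is a boundary set if and only if $Q\setminus B$ is continuously homogeneous.
\end{thm}

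As in \cite{dt}, we verify Toru\'nczyk's criterion by translating along a sequence of paths which issue from one point and are locally finite away from their initial parameter. The main difficulty is to find such paths without an invariant metric. This is done in Section 2. Continuous homogeneity gives a family of fixed point free self-maps of a ball in $\ell_2$, all with values in $X$. Their finite-dimensional approximations do have fixed points, which cannot accumulate. A theorem of Browder provides continua of these points, and the paths are drawn near the continua. The results stated above are deduced in Section 3.

\section{Locally finite sequences of paths}

A sequence in $X$ is called {\em divergent} if it has no subsequence converging in $X$. Note that a sequence of sets $A_n\subset X$ is locally finite if and only if every sequence of points $a_k\in A_{n_k}$ with $n_1<n_2<\cdots$ is divergent.

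We say that a homotopy $\rho\colon X\times\I\to X$ {\em clears} the point $e$ if $\rho(u,0)=u$ for all $u\in X$ and
\begin{equation}
\rho(u_k,t_k)\to e\quad\text{implies}\quad u_k\to e\ \text{ and }\ t_k\to0.
\end{equation}
This is a form of the strong $Z$-set condition of \cite{bbmw}.

We need Browder's theorem \cite{b}: if $D$ is a closed ball in $\mathbb R^n$ and $f\colon D\times\I\to D$ is a map, then the set $\{(v,s):f(v,s)=v\}$ contains a continuum meeting both $D\times\{0\}$ and $D\times\{1\}$.

\begin{pro}
Let $X$ be a Polish $ANR$ which is continuously homogeneous at $e$, and suppose some homotopy clears $e$. Then for every neighborhood $N$ of $e$ we have:
\begin{itemize}
\item[(1)] $N$ contains a divergent sequence;
\item[(2)] there is a neighborhood $W$ of $e$ such that, for any two divergent sequences $(a_n)$ and $(b_n)$ lying in $W$, there are paths $\beta_n\colon\I\to N$ from $a_n$ to $b_n$ whose images form a locally finite sequence in $X$.
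\end{itemize}
\end{pro}

\begin{proof}
Let $h_x$, $x\in U$, be as in the definition of continuous homogeneity at $e$, and let $\rho$ clear $e$. Since $X$ is Polish, we may consider it as a closed subset of $\ell_2$ with $e=0$. Let $R$ be a retraction onto $X$ of an open neighborhood of $X$ in $\ell_2$. Choose $r>0$ so small that the ball $D=\{v\in\ell_2:\|v\|\leq r\}$ lies in the domain of $R$ and
$$R(D)\subset U,\qquad \{x\in X:\|x\|<2r\}\subset N.$$
Denote by $P_n$ the orthogonal projection of $\ell_2$ onto the span of the first $n$ coordinate vectors. Then $D_n=P_n(D)$ is an $n$-dimensional closed ball contained in $D$.

Define $\varphi\colon U\times X\times\I\to X$ by
$$\varphi(x,y,t)=h_x\big(\rho(h_x^{-1}(y),t)\big).$$
We have $\varphi(x,y,0)=y$. By continuity at $(e,e,0)$, there are $\tau_0\in(0,1]$ and an open neighborhood $V\subset U\cap D$ of $e$ in $X$ such that $\varphi(V\times V\times[0,\tau_0])\subset D$. Take a path connected open neighborhood $W$ of $e$ with $\overline W\subset V$, and a map $\chi\colon X\to\I$ equal to $1$ on $\overline W$ and to $0$ outside $V$. For $(v,y,\tau)\in D\times W\times[0,\tau_0]$ put
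$$F(v,y,\tau)=\varphi\big(R(v),\,y,\,\chi(R(v))\,\tau\big).$$
All values of $F$ lie in $X\cap D$. If $R(v)\in V$, this follows from the choice of $V$; otherwise $F(v,y,\tau)=y\in W$. Moreover, $F(v,y,0)=y$.

\medskip
\textit{Claim $1$. Let $n_k\to\infty$ and $w_k=F(v_k,y_k,\tau_k)$, $k\geq1$, with $P_{n_k}(w_k)=v_k$. If $(w_k)$ converges, then $(y_k)$ converges in $X$ and $\tau_k\to0$.}

\medskip
Let $w$ be the limit of $(w_k)$. Then $w\in X\cap D$, so $w=R(w)\in U$. Since
$$\|v_k-w\|\leq\|w_k-w\|+\|P_{n_k}(w)-w\|\to0,$$
the points $x_k=R(v_k)$ also converge to $w$. Put $u_k=h_{x_k}^{-1}(y_k)$. Then
$$\rho\big(u_k,\chi(x_k)\tau_k\big)=h_{x_k}^{-1}(w_k)\to h_w^{-1}(w)=e.$$
By (2.1), $u_k\to e$ and $\chi(x_k)\tau_k\to0$. The first relation gives $y_k=h_{x_k}(u_k)\to h_w(e)=w$. Hence $w\in\overline W$, and so $\chi(x_k)\to1$. The second relation now gives $\tau_k\to0$. The claim is proved.

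\medskip
By Brouwer's theorem, for each $n$ there is $v_n\in D_n$ such that $P_n(F(v_n,e,\tau_0))=v_n$. The points $F(v_n,e,\tau_0)$ lie in $N$. Since $\tau_0>0$, Claim 1 shows that they form a divergent sequence. This proves (1).

To prove (2), let $(a_n)$ and $(b_n)$ be divergent sequences lying in $W$. For each $n$ choose a path $c_n\colon\I\to W\times[0,\tau_0]$ consisting of three parts. It runs from $(a_n,0)$ to $(a_n,\tau_0)$ in $\{a_n\}\times[0,\tau_0]$, then to $(b_n,\tau_0)$ in $W\times\{\tau_0\}$, and then to $(b_n,0)$ in $\{b_n\}\times[0,\tau_0]$. Thus
\begin{equation}
(y,\tau)\in c_n(\I)\ \text{ and }\ \tau<\tau_0\quad\text{imply}\quad y\in\{a_n,b_n\}.
\end{equation}
Apply Browder's theorem to the map $(v,s)\mapsto P_n(F(v,c_n(s)))$ from $D_n\times\I$ to $D_n$. We get a continuum $C_n\subset D_n\times\I$ which meets both $D_n\times\{0\}$ and $D_n\times\{1\}$, and on which $P_n(F(v,c_n(s)))=v$. Then
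$$K_n=\{F(v,c_n(s)):(v,s)\in C_n\}$$
is a continuum in $X\cap D$. It contains $a_n$ and $b_n$, because $F(v,c_n(0))=a_n$ and $F(v,c_n(1))=b_n$ for all $v$.

The sequence $(K_n)$ is locally finite. Indeed, suppose that $n_1<n_2<\cdots$ and that some points $w_k\in K_{n_k}$ converge. Write $w_k=F(v_k,y_k,\tau_k)$ with $(y_k,\tau_k)\in c_{n_k}(\I)$ and $P_{n_k}(w_k)=v_k$. By Claim 1, $(y_k)$ converges and $\tau_k\to0$. According to (2.2), $y_k\in\{a_{n_k},b_{n_k}\}$ for almost all $k$. So one of the sequences $(a_n)$, $(b_n)$ has a convergent subsequence, a contradiction.

Finally, $K_n$ lies in one component of its open $r/n$-neighborhood in $X$. This component is contained in $N$, and it is path connected because $X$ is locally path connected. Let $\beta_n$ be a path in it from $a_n$ to $b_n$. Since $r/n\to0$ and $(K_n)$ is locally finite, so is $(\beta_n(\I))$.
\end{proof}

\begin{cor}
Let $X$ and $e$ be as in Proposition $2.1$, and let $d$ be an admissible metric on $X$. Then there are paths $\gamma_n\colon\I\to X$, $n\geq1$, such that:
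\begin{itemize}
\item[(1)] $d(\gamma_n(t),e)\leq t$ for all $n$ and $t$;
\item[(2)] for each $t\in(0,1]$ the sequence $\big(\gamma_n([t,1])\big)_{n\geq1}$ is locally finite in $X$.
\end{itemize}
\end{cor}

\begin{proof}
For $k\geq0$ let $N_k$ be the open ball about $e$ of radius $2^{-k-1}$, and let $W_k$ correspond to $N_k$ as in Proposition 2.1(2). By Proposition 2.1(1), the set $W_0\cap\dots\cap W_k$ contains a divergent sequence $(a^k_n)_{n\geq1}$. Both $(a^{k+1}_n)$ and $(a^k_n)$ lie in $W_k$. So we can define $\gamma_n$ on $[2^{-k-1},2^{-k}]$ as a path in $N_k$ from $a_n^{k+1}$ to $a_n^k$, in such a way that for each fixed $k$ the images of these paths form a locally finite sequence. Put $\gamma_n(0)=e$. Condition (1) holds, and it implies continuity at $0$. Condition (2) holds because $[t,1]$ is covered by finitely many of the intervals $[2^{-k-1},2^{-k}]$.
\end{proof}

\section{Recognition of $\ell_2$-manifolds}

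Recall Toru\'nczyk's characterization \cite{t2}. A Polish $ANR$ space $Y$ is an $\ell_2$-manifold if and only if for every open cover $\mathcal U$ of $Y$ and every sequence of maps $f_i\colon Q\to Y$ there are maps $f_i'\colon Q\to Y$, $\mathcal U$-close to $f_i$, whose images form a discrete family. If, in addition, $Y$ is contractible, then $Y\approx\ell_2$.

A metric is {\em proper} if all its closed balls are compact. Every locally compact separable metrizable space has an admissible proper metric.

\begin{pro}
Let $X_0$ be an open neighborhood of a point $e$ in a space $X$. Suppose $X_0$ is homotopy dense in a locally compact $ANR$ space $M$ and $\{e\}$ is a $Z$-set in $M$. Then some homotopy on $X$ clears $e$.
\end{pro}

\begin{proof}
Fix a proper metric $p$ on $M$. There are homotopies $H,E\colon M\times\I\to M$ starting from the identity such that $H(M\times(0,1])\subset X_0$ and $e\notin E(M\times(0,1])$. We may assume that
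$$p(H(m,t),m)\leq t,\qquad p(E(m,t),m)\leq t.$$
Indeed, the function $\theta(m,s)=s+\max_{s'\leq s}p(H(m,s'),m)$ is continuous and strictly increasing in $s$, with $\theta(m,0)=0$ and $\theta(m,1)\geq1$. So the equation $\theta(m,s)=t$ defines a continuous function $s(m,t)$, positive for $t>0$, and we replace $H(m,t)$ by $H(m,s(m,t))$. The same applies to $E$.

If $E(m_k,t_k)\to e$, then $(m_k,t_k)$ lies in a compact subset of $M\times\I$, because $p$ is proper. Every cluster point $(m,t)$ satisfies $E(m,t)=e$, which forces $t=0$ and $m=e$. Thus $E$ clears $e$ in $M$.

Define $\rho_0\colon X_0\times\I\to X_0$ by
$$\rho_0(u,t)=H\Big(E(u,t),\ \min\big\{t,\tfrac12\,p(E(u,t),e)\big\}\Big).$$
The values lie in $X_0$, since $\rho_0(u,0)=u$ and the second argument of $H$ is positive for $t>0$. We have $p(E(u,t),e)\leq2\,p(\rho_0(u,t),e)$. Hence $\rho_0$ clears $e$ in $X_0$.

Take a map $\kappa\colon X\to\I$ with $\kappa(e)=1$ whose closed support is contained in $X_0$. Put $\rho(u,t)=\rho_0(u,\kappa(u)t)$ for $u\in X_0$, and $\rho(u,t)=u$ otherwise. If $\rho(u_k,t_k)\to e$, then $u_k\in X_0$ for almost all $k$. Consequently, $u_k\to e$ and $\kappa(u_k)t_k\to0$, which yields $t_k\to0$.
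\end{proof}

All results announced in the introduction follow from the next local statement. The translation along paths in its proof comes from \cite{dt}. For the use of approximations through locally compact spaces, compare \cite{brz}.

\begin{thm}
Let $X$ be a Polish $ANR$ which is continuously homogeneous at $e$. Suppose an open neighborhood $X_0$ of $e$ is homotopy dense in a locally compact $ANR$ space $M$ and $\{e\}$ is a $Z$-set in $M$. Then some open neighborhood of $e$ in $X$ is an $\ell_2$-manifold.
\end{thm}

\begin{proof}
Let $h_x$, $x\in U$, be as in the definition of continuous homogeneity at $e$, where we may take $U\subset X_0$. We show that the Polish $ANR$ space $U$ satisfies Toru\'nczyk's criterion. Fix an admissible metric $d$ on $X$. By Proposition 3.1, there are paths $\gamma_n$ as in Corollary 2.2.

Let $\mathcal U$ be an open cover of $U$. For each $V\in\mathcal U$ choose an open set $\widetilde V\subset M$ with $\widetilde V\cap X_0=V$. The union $O$ of all $\widetilde V$ is locally compact, and $O\cap X_0=U$. Fix a proper metric $q$ on $O$. Let $\Omega$ be the set of all pairs $(m,m')\in O\times O$ such that $q(m,m')<1$ and $m,m'\in\widetilde V$ for some $V\in\mathcal U$. It is an open neighborhood of the diagonal of $O\times O$.

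Let $H$ be a homotopy showing that $X_0$ is homotopy dense in $M$. The set
$$\{(m,t)\in O\times\I:(m,H(m,t))\in\Omega\}$$
is an open neighborhood of $O\times\{0\}$. So it contains the graph of a map $\lambda\colon O\to(0,1]$. Then $j(m)=H(m,\lambda(m))$ defines a map $j\colon O\to U$ with $(m,j(m))\in\Omega$. Next, the set
$$\Omega'=\{(m,u)\in O\times X:\ h_{j(m)}(u)\in U\ \text{ and }\ (m,h_{j(m)}(u))\in\Omega\}$$
is an open neighborhood of $O\times\{e\}$. Using the distance from $(m,e)$ to the complement of $\Omega'$, we find a map $s\colon O\to(0,1]$ such that $(m,u)\in\Omega'$ whenever $d(u,e)\leq s(m)$. Define $g_n\colon O\to U$ by
$$g_n(m)=h_{j(m)}\big(\gamma_n(s(m))\big).$$
By Corollary 2.2(1), these maps are well defined and $(m,g_n(m))\in\Omega$. In particular, each $g_n|U$ is $\mathcal U$-close to the identity of $U$.

\medskip
\textit{Claim $2$. The sequence $(g_n(O))$ is locally finite in $U$.}

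\medskip
Suppose $g_{n_k}(m_k)\to y\in U$ with $n_1<n_2<\cdots$. Since $q(m_k,g_{n_k}(m_k))<1$ and $q$ is proper, we may assume that $m_k\to m\in O$. Then $j(m_k)\to j(m)\in U$, and
$$\gamma_{n_k}(s(m_k))=h_{j(m_k)}^{-1}\big(g_{n_k}(m_k)\big)\to h_{j(m)}^{-1}(y).$$
But $s(m_k)\geq s(m)/2>0$ for almost all $k$. This contradicts Corollary 2.2(2), and the claim is proved.

\medskip
Now let $f_i\colon Q\to U$, $i\geq1$, be any maps. By Claim 2, a compact subset of $U$ meets only finitely many of the sets $g_n(O)$. So we can choose $n_1<n_2<\cdots$ inductively such that $g_{n_i}(O)$ misses $g_{n_l}(f_l(Q))$ for all $l<i$. The maps $f_i'=g_{n_i}\circ f_i$ are $\mathcal U$-close to $f_i$. Their images are compact, pairwise disjoint and locally finite in $U$. Therefore they form a discrete family in $U$.
\end{proof}

\begin{proof}[Proof of Theorem $1.1$]
$(1)\Rightarrow(2)$ Some open subset of $X$ is homeomorphic to $\ell_2$. By Anderson's theorem \cite{a}, $\ell_2$ is homeomorphic to $(0,1)^\omega$, which is homotopy dense in $Q=\I^\omega$.

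$(2)\Rightarrow(1)$ Let $X_0$ be a non-empty open subset of $X$ which is homotopy dense in a locally compact $ANR$ space $M$. Fix $e\in X_0$ and the corresponding homeomorphisms $h_x$, $x\in U$. By Theorem 3.2 and homogeneity, it suffices to show that $\{e\}$ is a $Z$-set in $M$.

Every map $Q\to M$ can be approximated by a map $f\colon Q\to X_0$. Since $X$ is homogeneous and not locally compact, $f(Q)$ is not a neighborhood of $e$ in $X$. So there are points $x_k\in U\setminus f(Q)$ converging to $e$. Because $h_e$ is the identity and $Q$ is compact, the maps $h_{x_k}^{-1}\circ f$ take values in $X_0$ for large $k$ and converge uniformly to $f$. They miss $e$, since $h_{x_k}(e)=x_k\notin f(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary $1.2$]
The space $X$ is a homotopy dense $G_\delta$-subset of a locally compact $ANR$, hence a Polish $ANR$. If $X$ is a topological loop with unit $e$, put $h_x(u)=x\cdot u$. The inverse maps are given by the left division, which is continuous. If $X=G/H$, let $e$ be the coset $H$. After a translation, we have a cross-section $\sigma$ defined on a neighborhood of $e$, and we put $h_x(u)=\sigma(x)u$. In both cases $X$ is homogeneous and continuously homogeneous at $e$, hence at every point. Now Theorem 1.1 applies.
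\end{proof}

\begin{proof}[Proof of Theorem $1.3$]
Let $X$ be the complement of a $\sigma Z$-set in a $Q$-manifold $M$. Then $X$ is a Polish $ANR$, it is homotopy dense in $M$, and all points are $Z$-sets in $M$. If $X$ is locally continuously homogeneous, Theorem 3.2 applies at each point of $X$. Hence $X$ is an $\ell_2$-manifold.

Conversely, let $e$ be a point of an $\ell_2$-manifold $X$. Identify an open neighborhood of $e$ with $\ell_2$ so that $e=0$, and choose $r>0$ such that the ball $\|u\|\leq r$ is closed in $X$. For $\|x\|<r/2$ put
$$h_x(u)=u+\max\{0,\,1-\|u\|/r\}\,x,\qquad u\in\ell_2.$$
The second summand is $\frac12$-Lipschitz in $u$. By the contraction principle, $h_x$ is a homeomorphism of $\ell_2$ and $h_x^{-1}(u)$ is continuous in $(x,u)$. Also $h_x(e)=x$, and $h_x$ is the identity outside the ball. Extending these maps by the identity, we see that $X$ is continuously homogeneous at $e$.

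Finally, if $M=Q$, then $X$ is contractible, being homotopy dense in $Q$. So $X$ is an $\ell_2$-manifold exactly when $X\approx\ell_2$. In that case the translations of $\ell_2$ make $X$ continuously homogeneous.
\end{proof}

\begin{cor}
The fake Hilbert space $X$ of \cite{acm} is not continuously homogeneous at any point. Consequently, $X$ admits no topological loop structure, and no orbit map of a continuous transitive group action on $X$ has a local cross-section.
\end{cor}

\begin{proof}
The space $X$ is homogeneous. If it were continuously homogeneous at one point, it would be so at every point. Since $X$ is the complement of a $\sigma Z$-set in $Q$, Theorem 1.3 would make it a contractible $\ell_2$-manifold. Then $X\approx\ell_2$, contrary to \cite{acm}. A loop structure or a local cross-section would give continuous homogeneity at a point, as in the proof of Corollary 1.2.
\end{proof}

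\begin{thebibliography}{99}

\bibitem{a} R. D. Anderson, \textit{Hilbert space is homeomorphic to the countable infinite product of lines}, Bull. Amer. Math. Soc. \textbf{72} (1966), 515--519.

\bibitem{acm} R. D. Anderson, D. W. Curtis and J. van Mill, \textit{A fake topological Hilbert space}, Trans. Amer. Math. Soc. \textbf{272} (1982), 311--321.

\bibitem{brz} T. Banakh, T. Radul and M. Zarichnyi, \textit{Absorbing sets in infinite-dimensional manifolds}, VNTL Publishers, Lviv, 1996.

\bibitem{br} T. Banakh and D. Repov\v s, \textit{Detecting Hilbert manifolds among isometrically homogeneous metric spaces}, Topology Appl. \textbf{157} (2010), 1202--1210; arXiv:0908.4205.

\bibitem{bbmw} M. Bestvina, P. Bowers, J. Mogilski and J. Walsh, \textit{Characterization of Hilbert space manifolds revisited}, Topology Appl. \textbf{24} (1986), 53--69.

\bibitem{b} F. E. Browder, \textit{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

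\bibitem{c} D. W. Curtis, \textit{Boundary sets in the Hilbert cube}, Topology Appl. \textbf{20} (1985), 201--221.

\bibitem{dt} T. Dobrowolski and H. Toru\'nczyk, \textit{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. \textbf{12} (1981), 229--235.

\bibitem{g} A. S. Gul'ko, \textit{Rectifiable spaces}, Topology Appl. \textbf{68} (1996), 107--112.

\bibitem{hr} D. M. Halverson and D. Repov\v s, \textit{The Bing--Borsuk and the Busemann conjectures}, Math. Commun. \textbf{13} (2008), 163--184; arXiv:0811.0886.

\bibitem{t1} H. Toru\'nczyk, \textit{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. \textbf{101} (1978), 93--110.

\bibitem{t2} H. Toru\'nczyk, \textit{Characterizing Hilbert space topology}, Fund. Math. \textbf{111} (1981), 247--262; correction, ibid. \textbf{125} (1985), 89--93.

\end{thebibliography}

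\end{document}
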